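\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[width=6.3in, height=8.5in, centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
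\DeclareMathOperator{\Tang}{Tang}
\DeclareMathOperator{\trdeg}{tr\,deg}

\title[Algebraicity near a subvariety with ample normal bundle]
{Algebraicity of analytic subvarieties and foliations near a subvariety with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a submanifold with ample normal bundle of a projective manifold $W$. We show that an irreducible analytic subvariety $V$ of a neighborhood of $Z$ is algebraic as soon as it meets $Z$ and $\dim V+\dim Z>\dim W$. Nothing is assumed about the singularities of $V$ or the dimension of $V\cap Z$. For $W=\PP^m$ this is a theorem of Rossi and Chow. As a consequence of a more precise statement, a foliation on $W$ of codimension less than $2\dim Z$ which is weakly transverse to $Z$ is algebraically integrable. This confirms a conjecture of Falla Luza, Loray and Pereira.
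\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with a problem left open in \cite{FLP}. The background is the continuation theorem of Rossi \cite{Rossi} and Chow \cite{Chow}. Let $Z\subset\PP^m$ be an irreducible subvariety, and let $V$ be an irreducible analytic subvariety of a Euclidean neighborhood of $Z$. If $V$ meets $Z$ and $\dim V+\dim Z>m$, then $V$ is algebraic. Rossi proved this when $V\cap Z$ has the expected dimension, and Chow removed that assumption.

In \cite{FLP}, Falla Luza, Loray and Pereira studied submanifolds $Z$ which are \emph{weakly transverse} to a foliation $\F$, i.e., which avoid the singular set of $\F$ and have no tangent direction in common with it. They deduced from Chow's theorem that a foliation of codimension $q$ on $\PP^m$ is algebraically integrable if it is weakly transverse to a submanifold $Z$ with $q<2\dim Z$ (Theorem 4.4, \cite{FLP}). This generalizes Van de Ven's characterization of linear subspaces. They conjectured that $\PP^m$ can be replaced by any projective manifold, provided the normal bundle of $Z$ is ample (Remark 4.5, \cite{FLP}).

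However, the continuation theorem available in that generality (Proposition 2.7, \cite{FLP}) needs $V$ to be smooth and $V\cap Z$ to have the expected dimension. The subvarieties attached to a weakly transverse foliation contain all of $Z$, so their intersection with $Z$ is as excessive as it can be.

We will prove the continuation theorem with no such restriction, for every local complete intersection $Z$ with ample normal bundle in a projective variety (Theorem \ref{thm:main} and Corollary \ref{cor:chow}). It holds for formal subschemes as well (Theorem \ref{thm:formal}). The normal bundle only has to be ample along $V\cap Z$. This allows us to apply the theorem to the graph of a foliation, and the conjecture follows (Theorem \ref{thm:foliation}). We also obtain the conclusion when $Z$ meets the singular set of the foliation in a small enough set. It was further suggested in \cite{FLP} that on $\PP^m$ these foliations might all be linear projections. We give a counterexample on $\PP^8$.

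The main idea is to work on the exceptional divisor of the blow-up of $V$ along $V\cap Z$. Its components lie in the projectivized normal bundle of $Z$. When the intersection is not proper they may have large codimension there, and they inherit no ampleness. On each of them we construct a curve class from the top Chern class of the universal quotient bundle, after a small negative twist. This class is nonnegative on effective divisors and positive on the normal bundle of the exceptional divisor, which is enough to bound orders of vanishing along $V\cap Z$.

The motivation in \cite{FLP} was the following question (Question 1.1, \cite{FLP}). If a compact submanifold $Y$ of a complex manifold $X$ has ample normal bundle and $\dim X<2\dim Y$, are there $\dim X$ algebraically independent meromorphic functions near $Y$? We answer it affirmatively when the germ $(X,Y)$ is the image, under a holomorphic submersion, of an algebraic germ with ample normal bundle (Theorem \ref{thm:leafspace}). The examples of \cite{FLP} without meromorphic functions, for which $\dim X\geq 2\dim Y$, are images of this kind. We do not settle the question for arbitrary germs.

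Several ingredients come from earlier work. The passage from bounds on vanishing orders to algebraicity is the method of Siegel, in the form given to it by Andreotti \cite{Andreotti} and Hartshorne \cite{Hartshorne}. For smooth germs it underlies the criteria of Bost \cite{Bost}, Bogomolov and McQuillan \cite{BM}, Chen \cite{Chen}, Druel \cite{Druel}, and Campana and P\u{a}un \cite{CP}. The use of the graph of a foliation goes back to \cite{Bost} and \cite{BM}. The positivity theorems we need are due to Bloch and Gieseker \cite{BG} and to Fulton and Lazarsfeld \cite{FL}, and the first of them was applied to foliations by curves on $\PP^m$ in \cite{FLP}. For homogeneous ambient spaces, algebraization theorems were proved by Faltings \cite{Faltings}. Our proof neither moves $Z$ nor uses convexity properties of its complement. The expected convexity can in fact fail for an ample normal bundle, see \cite{LiuWan}.

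Here is the plan of the paper. In \S~\ref{sec:prelim} we fix notations and state the results that we quote. In \S~\ref{sec:cones} we construct the curve class. In \S~\ref{sec:analytic} we prove the algebraicity theorem for analytic and formal subvarieties. The applications to foliations and to their leaf spaces, together with the examples, are in \S~\ref{sec:foliations}.

\section{Ample bundles and algebraicity}\label{sec:prelim}

\subsection{Definitions and notations}

We work over $\CC$, and varieties are irreducible and reduced. For a vector bundle $N$ of rank $e\geq 1$ over a projective scheme $S$, we write $p:P(N)\to S$ for the bundle of \emph{lines} in $N$. It carries the tautological exact sequence
\begin{equation}\label{eq:taut}
  0\to\OO(-1)\to p^*N\to Q\to 0 .
\end{equation}
Ampleness is meant in the sense of Hartshorne. Quotients, extensions, positive symmetric powers and pullbacks by finite morphisms of ample bundles are ample.

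If $h$ is a divisor class and $t\in\QQ$, the $\QQ$-twisted bundle $N\langle th\rangle$ has the Chern roots of $N$ shifted by $th$. If $N$ is ample, so is $N\langle th\rangle$ for $|t|$ small. Quotients and arbitrary pullbacks of nef $\QQ$-twisted bundles are nef. We refer to Chapter 6 of \cite{Lazarsfeld} for these facts.

\begin{definition}
An irreducible, locally closed analytic subset $V$ of a projective variety $W$ is \emph{algebraic} if its Zariski closure $\overline V$ has the same dimension as $V$.
\end{definition}

We always give $V$ its reduced structure. Let $A$ be a very ample line bundle on $W$. The part of degree $l$ of the homogeneous coordinate ring of $\overline V$ injects into the space $H^0(V,A^l)$ of holomorphic sections. Comparing with the Hilbert polynomial of $\overline V$, we get the usual criterion.

\begin{lemma}\label{lem:siegel}
If $h^0(V,A^l)=O(l^{\dim V})$ as $l\to\infty$, then $V$ is algebraic.
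\end{lemma}

We will also use the following standard estimate. If $\mathcal G$ is a coherent sheaf and $L,M$ are line bundles on a projective scheme of dimension $s$, then there is a constant $C$ such that
\begin{equation}\label{eq:standard}
  h^0(\mathcal G\otimes L^l\otimes M^k)\leq C(1+l+k)^s,\quad\forall~k,l\geq0 .
\end{equation}

\subsection{Positivity of Chern classes}

The first result is the form of the Bloch--Gieseker theorem for nef bundles.

\begin{theorem}[\cite{BG}; \S~8.2, \cite{Lazarsfeld}]\label{thm:BG}
Let $G$ be a nef $\QQ$-twisted vector bundle and $h$ a nef divisor class on a projective variety $E$ of dimension $s$. Then
\[
  \int_E c_j(G)\,h^{s-j}\geq0,\quad\forall~0\leq j\leq s .
\]
\end{theorem}

For a subvariety $C$ of the total space of a vector bundle $N\to S$ of rank $e$, denote by $0^!_N[C]$ its intersection with the zero section. It is a cycle class on $S$ of dimension $\dim C-e$.

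\begin{theorem}[\cite{FL}; Theorem 12.1, \cite{Fulton}]\label{thm:FL}
Let $N$ be an ample vector bundle of rank $e$ and $h$ an ample divisor class on a projective scheme $S$. If $C\subset N$ is an irreducible closed cone with $\dim C\geq e$, then
\[
  \deg\big(h^{\dim C-e}\cap 0^!_N[C]\big)>0 .
\]
\end{theorem}

\section{Cones in ample vector bundles}\label{sec:cones}

Throughout this section $N$ is an ample vector bundle of rank $e\geq1$ over a projective scheme $S$. We fix an ample divisor class $h$ on $S$ and set $\xi=c_1(\OO(1))$ on $P(N)$.

\subsection{Intersection with the zero section}

We first rewrite Theorem \ref{thm:FL} in terms of the bundle $Q$ of \eqref{eq:taut}.

\begin{lemma}\label{lem:positive}
If $\Sigma\subset P(N)$ is a closed subvariety of dimension $s\geq e$, then
\[
  \int_\Sigma c_{e-1}(Q)\,(p^*h)^{s-e+1}>0 .
\]
\end{lemma}

\begin{proof}
Let $C\subset N$ be the cone over $\Sigma$, which has dimension $s+1$. Its Segre class is $p_*\big(\sum_{i\geq0}\xi^i\cap[\Sigma]\big)$, and $0^!_N[C]$ is the component of dimension $s+1-e$ in the cap product of $c(N)$ with this class (\S~4.1, \cite{Fulton}). By \eqref{eq:taut} we have $c(Q)=c(p^*N)\sum_{i\geq0}\xi^i$. Hence
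\[
  0^!_N[C]=p_*\big(c_{e-1}(Q)\cap[\Sigma]\big),
\]
and Theorem \ref{thm:FL} applies.
\end{proof}

\subsection{Construction of a curve class}

The next proposition says that $\OO(1)$ is not pseudo-effective on any subvariety of $P(N)$ whose dimension exceeds that of the fibers.

\begin{proposition}\label{prop:curve}
Let $E$ be a projective variety of dimension $s\geq e$ and $g:E\to P(N)$ a finite morphism. Then there is a $1$-cycle class $\gamma$ on $E$, with rational coefficients, such that
\begin{enumerate}
  \item $c_1(M)\cdot\gamma\geq0$ for every line bundle $M$ on $E$ with a nonzero section;
  \item $g^*\xi\cdot\gamma<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit pullbacks to $E$ from the notation. Note that $h$ is nef on $E$. For $t\in\QQ$ set
\[
  \gamma_t=c_{e-1}\big(Q\langle-th\rangle\big)\,h^{s-e}\cap[E].
\]
The number $h\cdot\gamma_t$ is a polynomial in $t$. It is positive at $t=0$, by the projection formula and Lemma \ref{lem:positive} applied to $g(E)$. So we can fix a small rational number $t>0$ such that $h\cdot\gamma_t>0$ and $N\langle-th\rangle$ is ample on $S$. Then $N\langle-th\rangle$ and its quotient $Q\langle-th\rangle$ are nef on $E$. We take $\gamma=\gamma_t$.

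Suppose that $M$ has a nonzero section, with zero cycle $\sum_jb_j[G_j]$, $b_j>0$. By Theorem \ref{thm:BG},
\[
  c_1(M)\cdot\gamma=\sum_jb_j\int_{G_j}c_{e-1}\big(Q\langle-th\rangle\big)\,h^{s-e}\geq0 .
\]
This proves (1). The Whitney formula for the twist of \eqref{eq:taut} reads
\[
  c_e\big(N\langle-th\rangle\big)=(-\xi-th)\,c_{e-1}\big(Q\langle-th\rangle\big).
\]
Multiplying by $h^{s-e}$ and integrating over $E$, we get
\[
  -\xi\cdot\gamma=t\,(h\cdot\gamma)+\int_Ec_e\big(N\langle-th\rangle\big)\,h^{s-e}.
\]
The first term on the right is positive, and the second is nonnegative by Theorem \ref{thm:BG}. This proves (2).
\end{proof}

\section{Algebraicity of analytic and formal subvarieties}\label{sec:analytic}

\subsection{Sections of line bundles}\label{subsec:sections}

Let $V$ be an irreducible reduced complex space of dimension $d$, and let $\I\subset\OO_V$ be a coherent ideal. Denote by $S$ the zero set of $\I$ with its reduced structure. We make the following assumption.

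\begin{itemize}
  \item[(H)] $S$ is nonempty and projective, and there is a surjection $N^\vee\to\I\otimes\OO_S$, where $N$ is an ample vector bundle on $S$ of rank $e<d$.
\end{itemize}

We fix a line bundle $L$ on $V$, and our goal is to estimate $h^0(V,L^l)$. If $\I=0$, then $V=S$ is projective and \eqref{eq:standard} applies. So we suppose that $\I\neq0$. Then $S$ is nowhere dense in $V$ and $e\geq1$.

\subsubsection{The normalized blow-up}

Let $B\to V$ be the blow-up of $\I$, and let $\widetilde V$ be the normalization of $B$. The space $\widetilde V$ is irreducible, and $\widetilde V\to V$ is proper and surjective. We use the same letter for $L$ and its pullback, so that
\begin{equation}\label{eq:inject}
  H^0(V,L^l)\subset H^0(\widetilde V,L^l).
\end{equation}
We have $\I\cdot\OO_{\widetilde V}=\OO_{\widetilde V}(-E)$ for a nonzero effective Cartier divisor $E$ with compact support. Write $\sum_im_iE_i$ for the associated Weil divisor. Each $E_i$ has dimension $d-1\geq e$.

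By (H), the graded algebra $\bigoplus_k\I^k\otimes\OO_S$ is a quotient of $\Sym N^\vee$. Thus $B\times_VS$ is a closed subspace of $P(N)$. Since normalization is finite, we obtain a finite morphism
\begin{equation}\label{eq:finite}
  g:E_\red\to P(N),\qquad g^*\OO(1)\simeq\OO_{\widetilde V}(-E)|_{E_\red}.
\end{equation}
In particular $E_\red$ is projective. Let $\gamma_i$ be the class on $E_i$ given by Proposition \ref{prop:curve}, and choose a positive integer $c$ such that
\begin{equation}\label{eq:constant}
  c\geq\frac{c_1(L)\cdot\gamma_i}{-g^*\xi\cdot\gamma_i},\quad\forall~i .
\end{equation}

\subsubsection{Orders of vanishing}

\begin{lemma}\label{lem:order}
We have $H^0\big(\widetilde V,L^l(-kE)\big)=0$ whenever $l\geq0$ and $k>cl$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nonzero section of $L^l$ on $\widetilde V$. Its order $a_j$ along each $E_j$ is finite, because $\widetilde V$ is irreducible. Choose an index $i$ for which $a_i/m_i$ is minimal. The order of $\sigma^{m_i}$ along $E_j$ is $m_ia_j\geq a_im_j$, with equality for $j=i$. As $\widetilde V$ is normal, $\sigma^{m_i}$ is a holomorphic section of $L^{lm_i}(-a_iE)$, and as such it has a nonzero restriction to $E_i$. By \eqref{eq:finite} and Proposition \ref{prop:curve}(1),
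\[
  lm_i\,\big(c_1(L)\cdot\gamma_i\big)+a_i\,\big(g^*\xi\cdot\gamma_i\big)\geq0 .
\]
Since $g^*\xi\cdot\gamma_i<0$, it follows from \eqref{eq:constant} that $a_i\leq cl\,m_i$. Hence $\sigma$ is not a section of $L^l(-kE)$ for $k>cl$.
\end{proof}

\begin{proposition}\label{prop:growth}
Under the assumption \textup{(H)}, we have $h^0(V,L^l)=O(l^d)$ for every line bundle $L$ on $V$.
\end{proposition}

\begin{proof}
Filter $H^0(\widetilde V,L^l)$ by the subspaces $H^0(\widetilde V,L^l(-kE))$. By \eqref{eq:inject} and Lemma \ref{lem:order},
\[
  h^0(V,L^l)\leq\sum_{k=0}^{cl}h^0\big(E,L^l(-kE)|_E\big).
\]
The powers of the nilradical form a finite filtration of $\OO_E$. Its graded pieces are coherent sheaves on the projective scheme $E_\red$, which has dimension $d-1$. By \eqref{eq:standard}, each term of the sum is therefore at most $C(1+l+k)^{d-1}$, with $C$ independent of $k$ and $l$. There are $cl+1$ terms.
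\end{proof}

\subsection{Analytic subvarieties}

By a \emph{local complete intersection} of codimension $e$ in a variety $W$ we mean a closed subscheme $Z$ whose ideal $\I_Z$ is locally generated by a regular sequence of length $e$. Its normal bundle is $N_{Z/W}=(\I_Z/\I_Z^2)^\vee$.

\begin{theorem}\label{thm:main}
Let $W$ be a projective variety, $Z\subset W$ a local complete intersection of codimension $e$, and $V\subset W$ an irreducible, locally closed analytic subset. Assume that
\begin{enumerate}
  \item $V\cap Z$ is compact and nonempty;
  \item the restriction of $N_{Z/W}$ to $V\cap Z$ is ample;
  \item $\dim V>e$.
\end{enumerate}
Then $V$ is algebraic.
\end{theorem}

\begin{proof}
The set $S=V\cap Z$ is a compact analytic subset of $W$, so it is projective. It is the zero set of $\I=\I_Z\cdot\OO_V$, and $N_{Z/W}^\vee|_S=\I_Z\otimes\OO_S$ surjects onto $\I\otimes\OO_S$. Thus (H) holds, and we conclude by Proposition \ref{prop:growth} and Lemma \ref{lem:siegel}.
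\end{proof}

If $V$ is closed in a neighborhood of $Z$, the compactness in (1) is automatic. We obtain the continuation theorem announced in the introduction.

\begin{corollary}\label{cor:chow}
Let $Z$ be a local complete intersection with ample normal bundle in a projective variety $W$, and let $U$ be a Euclidean neighborhood of $Z$. Let $V$ be a closed irreducible analytic subset of $U$ which meets $Z$ and satisfies
\[
  \dim V+\dim Z>\dim W .
\]
Then $V$ is an irreducible component of $\overline V\cap U$.
\end{corollary}

\begin{remark}
The strict inequality cannot be relaxed. If $\dim V+\dim Z=\dim W$, any small piece of a transcendental submanifold meeting $Z$ transversally at one point is a counterexample. Proposition \ref{prop:growth} also fails for $e=d$. Indeed, the exceptional divisor of the blow-up of $\CC^d$ at the origin has normal bundle $\OO(-1)$, which is a subbundle of $\OO(1)^{\oplus d}$.
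\end{remark}

\subsection{Formal subschemes}

Convergence plays no role in the argument. Let $\hat W$ be the formal completion of $W$ along $Z$, and let $\fV\subset\hat W$ be a nonempty closed formal subscheme. We say that $\fV$ is \emph{reduced of pure dimension $d$} if, for every affine open subset $\Spf R$, the ring $R$ is reduced and its localizations at maximal ideals are equidimensional of dimension $d$. The Zariski closure of $\fV$ is the subscheme of $W$ defined by all the homogeneous forms which vanish on $\fV$.

\begin{theorem}\label{thm:formal}
Let $Z$ be a local complete intersection of codimension $e$ with ample normal bundle in a projective variety $W$. If $\fV\subset\hat W$ is reduced of pure dimension $d>e$, then its Zariski closure has dimension $d$.
\end{theorem}

\begin{proof}
The closure has dimension at least $d$. As for Lemma \ref{lem:siegel}, it suffices to show that $h^0(\fV,A^l)=O(l^d)$ for a very ample $A$. Let $S$ be the reduced scheme underlying $\fV$, and set $N=N_{Z/W}|_S$.

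Let $\Spf R$ be an affine open subset of $\fV$ and let $I=\I_ZR$. The ring $R$ is a quotient of a power series ring over a polynomial ring over $\CC$, so it is excellent (\cite{Valabrega}). Hence the homomorphisms from $R$ to its completed localizations are regular. Blowing up and normalization commute with regular base change. It follows that the normalized blow-ups of the schemes $\Spec R$ along $I$, completed along their exceptional divisors, glue to a noetherian formal scheme $\widetilde\fV$ over $\fV$. It is normal, again by excellence, and it has an invertible ideal of definition $\OO(-E)$. The scheme $E$ has pure dimension $d-1$ by the dimension formula, since $R$ is universally catenary. The finite morphism \eqref{eq:finite} is defined as before.

On a connected component of the normal formal scheme $\widetilde\fV$, a nonzero section of a line bundle has finite order along every component of $E$ contained in it. The proofs of Lemma \ref{lem:order} and Proposition \ref{prop:growth} therefore apply to each of the finitely many connected components, and give $h^0(\widetilde\fV,A^l)=O(l^d)$.

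Finally, the map
\[
  H^0(\fV,A^l)\to H^0(\widetilde\fV,A^l)\oplus H^0(S,A^l)
\]
is injective. To see this, take a section in its kernel and an irreducible component of $\Spec R$. If the component lies in the zero set of $I$, then it lies in $S$ and the section vanishes on it. If not, its strict transform meets the exceptional divisor, because $I$ is contained in the Jacobson radical of $R$. The section then vanishes on it by Krull's intersection theorem. As $R$ is reduced, the section is zero. Since $\dim S\leq d$, the estimate follows.
\end{proof}

\section{Weakly transverse foliations}\label{sec:foliations}

\subsection{Conventions and notations}

From now on $W$ is a connected projective manifold of dimension $m$, and $Z\subset W$ is a connected closed submanifold of dimension $n$. Let $\F$ be a possibly singular holomorphic foliation on $W$ of codimension $q$, where $0<q<m$, and let $W^\circ$ be the Zariski open set where it is regular. The foliation is \emph{algebraically integrable} if the Zariski closure of the leaf through a general point has dimension $m-q$.

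\begin{definition}
The \emph{tangency locus} $\Tang(\F,Z)$ is the Zariski closed set of points $z\in Z$ such that either $z\notin W^\circ$ or $T_z\F\cap T_zZ\neq0$. Following \cite{FLP}, we say that $Z$ is \emph{weakly transverse} to $\F$ if $\Tang(\F,Z)$ is empty.
\end{definition}

Weak transversality forces $n\leq q$. We agree that the empty set has dimension $-1$.

Near a point $w\in W^\circ$ the foliation is given by a submersion $\pi_w$ to $\CC^q$. The equation $\pi_w(w_1)=\pi_w(w_2)$ defines a germ of submanifold of $W\times W$ at $(w,w)$, which does not depend on the choice of $\pi_w$. These germs fit together along the diagonal of $W^\circ$. We choose a connected, locally closed submanifold $\Gamma\subset W\times W$ representing them and call it the \emph{graph} of $\F$. It has dimension $2m-q$.

\subsection{Algebraic integrability}

\begin{theorem}\label{thm:foliation}
Assume that the normal bundle of $Z$ is ample. If $Z$ is weakly transverse to $\F$ and $q<2n$, then $\F$ is algebraically integrable. More generally, the same conclusion holds if $n\leq q<2n$ and
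\[
  \dim\Tang(\F,Z)<2n-q-1 .
\]
\end{theorem}

\begin{proof}
It suffices to prove the second statement. Let $Z'\subset Z$ be the intersection of $2n-q-1$ general very ample divisors of $Z$. Then $Z'$ is smooth and connected of dimension $q-n+1\geq1$, and it is disjoint from $\Tang(\F,Z)$. The bundle $N_{Z'/W}$ is an extension of $N_{Z/W}|_{Z'}$ by a sum of ample line bundles, so it is ample.

We apply Theorem \ref{thm:main} to $Z'\times Z\subset W\times W$. Let $\Delta'$ be the diagonal copy of $Z'$ in $Z'\times Z$. For $z\in Z'$, the restriction of $\pi_z$ to $Z$ is an immersion at $z$, so it is injective near $z$. Thus $\Gamma\cap(Z'\times Z)$ coincides with $\Delta'$ near $(z,z)$. We can therefore find a connected open neighborhood $V$ of $\Delta'$ in $\Gamma$ such that
\[
  V\cap(Z'\times Z)=\Delta'
\]
as sets. The restriction to $\Delta'$ of the normal bundle of $Z'\times Z$ is
\[
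  N_{Z'/W}\oplus N_{Z/W}|_{Z'} .
\]
It is ample, of rank $(m-q+n-1)+(m-n)=2m-q-1$. Since $\dim V=2m-q$, Theorem \ref{thm:main} shows that $V$ is algebraic.

By the identity theorem $\overline\Gamma=\overline V$, so $\dim\overline\Gamma=2m-q$. The fiber of the first projection $\overline\Gamma\to W$ over a general point $w$ then has dimension $m-q$. It contains the germ at $w$ of the leaf through $w$, and hence the whole leaf.
\end{proof}

\begin{remark}
The bound $q<2n$ is optimal. If $q\geq2n$, every foliation by curves on $\PP^{q+1}$ with isolated singularities is weakly transverse to a general translate of any $n$-dimensional submanifold (\S~3, \cite{FLP}). The number $2n-q-1$ is the expected dimension of the tangency locus.
\end{remark}

A foliation by curves on $\PP^m$ as in the first part of Theorem \ref{thm:foliation} consists of the lines through a point (Theorem 4.4, \cite{FLP}). This statement has the following counterpart on a general $W$.

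\begin{proposition}
Assume that the normal bundle of $Z$ is ample, that $Z$ is weakly transverse to a foliation by curves $\F$, and that $q=m-1<2n$. Then the closure of a general leaf of $\F$ is a rational curve.
\end{proposition}

\begin{proof}
Write $N=N_{Z/W}$ and let $K_\F$ be the dual of the tangent line bundle of $\F$. By weak transversality, $K_\F^\vee|_Z$ is a subbundle of $N$. It defines a section $g:Z\to P(N)$ with $g^*\OO(1)=K_\F|_Z$. The rank of $N$ is $m-n\leq n$, so Proposition \ref{prop:curve} gives a class $\gamma$ on $Z$ with $K_\F\cdot\gamma<0$.

We claim that $\gamma$ is nonnegative on every effective divisor $G$ of $W$ (compare \cite{Ottem}). If $G$ has multiplicity $k\geq0$ along $Z$, the leading term of its equation is a nonzero map $\Sym^kN\to\OO(G)|_Z$. A high symmetric power of $\Sym^kN$ is globally generated, so a positive power of $\OO(G)|_Z$ has a nonzero section. The claim now follows from Proposition \ref{prop:curve}(1).

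Thus $K_\F$ is not pseudo-effective. By \cite{BDPP} it has negative degree on a movable curve class. A foliation whose minimal slope with respect to a movable class is positive has algebraic leaves, and the general one has rationally connected closure (Theorem 1.1, \cite{CP}; see also \cite{BM}).
\end{proof}

\subsection{Two examples}

In the introduction of \cite{FLP} the possibility is raised that, for $W=\PP^m$, a foliation which is weakly transverse to a submanifold with $q<2n$ must have degree zero, i.e., must be given by a linear projection. This is not the case.

\begin{example}
Let $B=\CC^4$, let $\sigma\in\bigwedge^2B$ be a bivector of rank $4$, and set $B'=\bigwedge^2B/\CC\sigma$. For a line $\ell\subset B$, the three-dimensional space $\ell\wedge B$ consists of decomposable bivectors. So it maps isomorphically onto a subspace $K_\ell\subset B'$.

Take $W=P(B\oplus B')=\PP^8$ and $Z=P(B)=\PP^3$. The complement of $P(B')$ in $W$ is the total space of the rank $5$ bundle $N$ over $Z$ with fibers $\Hom(\ell,B')$, and $Z$ is its zero section. The spaces $\Hom(\ell,K_\ell)\simeq B/\ell$ form a subbundle $K\subset N$ of rank $3$ and degree $1$. The fibers of the map of total spaces $N\to N/K$ define a foliation $\F$ on $\PP^8$. It is weakly transverse to $Z$ and has codimension $5<2\dim Z$. Since $T\F|_Z=K$, its degree is
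\[
  \dim\F-\deg T\F=3-1=2 .
\]
\end{example}

On $\PP^m$, a submanifold which is everywhere transverse to $\F$ has dimension exactly $q$ (Theorem 4.1, \cite{FLP}). On other manifolds transverse submanifolds of larger dimension exist, even with ample normal bundle, and they do not force algebraic integrability.

\begin{example}
Let $T$ be an abelian surface with a linear foliation whose leaves are Zariski dense, and let $s_0,\dots,s_b$ be sections of an ample line bundle on $T$ with no common zero. In $W=T\times\PP^b$ consider the ample divisor
\[
  Z=\big\{(x,[u_0:\cdots:u_b])~:~s_0(x)u_0+\cdots+s_b(x)u_b=0\big\}.
\]
It is a $\PP^{b-1}$-bundle over $T$. Hence it is smooth and transverse to the pullback of the linear foliation, which has codimension one and is not algebraically integrable.
\end{example}

\subsection{Meromorphic functions on leaf spaces}

Let $Y$ be a compact connected submanifold of a complex manifold $X$, and let $\CC(X,Y)$ be the field of germs of meromorphic functions along $Y$. If $\dim Y>0$ and $N_{Y/X}$ is ample, then
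\begin{equation}\label{eq:upper}
  \trdeg\CC(X,Y)\leq\dim X
\end{equation}
by Theorem 6.7, \cite{Hartshorne} (see Theorem 2.2, \cite{FLP} for the analytic setting). In the next theorem the map $\pi$ is not assumed to come from a foliation defined on all of $W$.

\begin{theorem}\label{thm:leafspace}
Assume that $N_{Y/X}$ is ample and $\dim Y<\dim X<2\dim Y$. Suppose that there are a projective manifold $W$, a connected submanifold $Z\subset W$ with ample normal bundle, a Euclidean neighborhood $U$ of $Z$, and a holomorphic submersion $\pi:U\to X$ with $\pi(Z)=Y$. Then
\[
  \trdeg\CC(X,Y)=\dim X .
\]
\end{theorem}

\begin{proof}
We may assume that $U$ is connected. Put $q=\dim X$. The pullback of $N_{Y/X}$ to $Z$ is a quotient of $N_{Z/W}$ of positive rank, so it is ample. Hence $Z\to Y$ is finite and $\dim Y=n$.

Let $\Gamma$ be the connected component of $U\times_XU$ containing the diagonal. It is a closed submanifold of $U\times U$ of dimension $2m-q$. The set $\Gamma\cap(Z\times Z)$ is compact and nonempty, and both of its projections to $Z$ are finite. So the normal bundle of $Z\times Z$ is ample on it. As $2m-q>2(m-n)$, Theorem \ref{thm:main} gives $\dim\overline\Gamma=2m-q$.

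Next we produce functions on $U$. Embed $W$ in a projective space, and choose $l$ such that $\overline\Gamma$ is cut out by bihomogeneous forms of degree $l$ in the second variable. Let $H$ be the space of forms of degree $l$. For $w\in U$, let $H_w\subset H$ consist of the forms vanishing on the germ at $w$ of the fiber of $\pi$. The common zeros of $H_w$ lie in the fiber of $\overline\Gamma$ over $w$. For general $w$ they therefore form a set of dimension $m-q$.

Consider a chart in which $\pi$ is the projection $D\times D'\to D$ of a product of polydiscs. There $H_w$ depends only on $x=\pi(w)$. It is the common kernel of countably many linear forms on $H$ depending holomorphically on $x$, namely the Taylor coefficients along $D'$. Choose among them a maximal subset which is independent over the field of meromorphic functions on $D$. Outside a proper analytic subset of $D$, this subset already defines $H_w$. Thus $w\mapsto H_w$ gives a meromorphic map $\Phi$ from $U$ to a Grassmannian of $H$, which locally factors through $\pi$.

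The generic rank of $\Phi$ is $q$. Otherwise its fiber through a general point $w$ would have dimension greater than $m-q$, while every point $w'$ of this fiber near $w$ is a common zero of $H_{w'}=H_w$. Taking ratios of Pl\"ucker coordinates, we get meromorphic functions $f_1,\dots,f_q$ on $U$ which locally factor through $\pi$ and satisfy $df_1\wedge\cdots\wedge df_q\neq0$.

It remains to descend to $X$. At each $z\in Z$, the germ of $f_i$ is the pullback of a unique meromorphic germ $f_{i,z}$ on $X$ at $\pi(z)$. For $y\in Y$ consider the finite set of distinct germs
\[
  F_i(y)=\{f_{i,z}~:~z\in Z,\ \pi(z)=y\}.
\]
The finite map $Z\to Y$ is proper and open. So for $y'\in Y$ close to $y$, the set $F_i(y')$ consists exactly of the continuations to $y'$ of the members of $F_i(y)$, and these remain distinct. The elementary symmetric functions of $F_i(y)$ therefore define elements of $\CC(X,Y)$. For a fixed $z$, the germs $f_{1,z},\dots,f_{q,z}$ are then algebraic over $\CC(X,Y)$, and they are algebraically independent over $\CC$. Hence $\trdeg\CC(X,Y)\geq q$, and \eqref{eq:upper} gives equality.
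\end{proof}

\begin{remark}
Theorem \ref{thm:leafspace} shows that no counterexample to Question 1.1 of \cite{FLP} can be obtained as a leaf space near a submanifold with ample normal bundle in a projective manifold. We do not know whether every germ $(X,Y)$ with ample normal bundle and $\dim X<2\dim Y$ satisfies its hypothesis.
\end{remark}

\end{document}
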